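\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Lv}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A contraction principle for the Haar measure on $U(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a matrix version of the inequality of Fefferman, Jodeit and Perlman. Let $\phi$ be a plurisubharmonic function on $GL_n(\C)$ which is right invariant under upper triangular matrices with diagonal entries of modulus one. If $U$ is a Haar unitary matrix, then $\phi(AU)$ is stochastically dominated by $\phi(US)$, where $S$ is the diagonal matrix of singular values of $A$ in decreasing order. The proof rests on an estimate of H\"ormander type on flag varieties which holds for twists that are not nef. As a second application we show that the non-klt locus of an effective divisor of total degree less than $n$ on the variety of flags in $\C^n$ is connected.
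\end{abstract}

\maketitle

\section{Introduction}

In 1972 Fefferman, Jodeit and Perlman \cite{FJP} proved that applying a linear contraction to a symmetric convex set cannot increase the measure of its intersection with the unit sphere. This is not a matter of inclusion, since the contracted set need not lie in the original one. Their theorem extends Anderson's comparison of Gaussian measures \cite{An} to all elliptically contoured distributions, see also \cite{DG}.

We ask what remains of this theorem when the random unit vector is replaced by a random unitary matrix. Convexity and symmetry are no longer enough, already for $2\times 2$ matrices (Example \ref{ex-convex}). The problem is to find a class of sets for which the inequality survives.

Two methods are available for inequalities of this kind. The one in \cite{FJP} differentiates along a family of contractions and then applies the divergence theorem and Anderson's inequality. It depends on the sphere being the boundary of a convex body, and $U(n)$ is not such a boundary. The other method comes from complex analysis. Berndtsson \cite{Be} proved a version of Pr\'ekopa's theorem for plurisubharmonic functions, and Cordero-Erausquin \cite{CE} derived it from H\"ormander's $L^2$ estimate \cite{Ho}. Related inequalities can be found in \cite{CK}, \cite{BC}. On a flag variety H\"ormander's estimate requires the twisted anticanonical class to be positive, and the classes that occur in our problem need not be nef.

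We call a plurisubharmonic function $\phi$ on $GL_n(\C)$ {\it triangular} if $\phi(gb)=\phi(g)$ for every upper triangular matrix $b$ with $|b_{11}|=\cdots=|b_{nn}|=1$. For random variables $X$ and $Y$ we write $X\preceq Y$ if $\PP(X\leq t)\geq \PP(Y\leq t)$ for all $t\in\R$. The sublevel sets of triangular functions give an answer to the question above.

\medskip

\noindent{\bf Theorem I.} {\it Let $U$ be Haar distributed in $U(n)$ and let $A\in GL_n(\C)$ have singular values $s_1\geq\cdots\geq s_n$. Then for every triangular function $\phi$
$$\phi\big(U\diag(s_n,\ldots,s_1)\big)\ \preceq\ \phi(AU)\ \preceq\ \phi\big(U\diag(s_1,\ldots,s_n)\big).$$
In particular, $\phi(AU)\preceq\phi(U)$ if $\|A\|\leq 1$ and $\phi$ is plurisubharmonic on all of $M_n(\C)$.}

\medskip

If $\phi$ is a complex norm of the first column, this is the theorem of \cite{FJP} for circled convex bodies. If $\phi$ is the logarithm of the Gram determinant of the first $r$ columns, it reduces to the classical bounds for such determinants by products of singular values, cf. \cite{Ko2}. Theorem I also gives an inequality of Anderson type for every invertible random matrix whose law is invariant under left multiplication by $U(n)$ (Corollary \ref{cor-elliptic}). It applies as well to the sections of a convex body by a random flag (Corollary \ref{cor-sections}).

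Our method is to measure $\bar\partial$ in the metric on the flag variety $Fl_n$ that comes from the trace form. For $n\geq 3$ this metric is not K\"ahler, but it satisfies an exact Bochner formula. The formula relates the Laplacian on one line bundle to the Laplacians on the line bundles obtained by adding positive roots. We iterate it, and we pass to a smaller Levi subgroup whenever a simple root is used up. The same induction gives our second main result.

\medskip

\noindent{\bf Theorem II.} {\it Let $v$ be a plurisubharmonic function on $GL_n(\C)$ such that $v(gb)=v(g)+\sum_i\lambda_i\log|b_{ii}|^2$ for all invertible upper triangular $b$. Suppose that $\lambda_1-\lambda_n<n$. Then the following hold.
\begin{itemize}
\item[(i)] For every smooth function $a$ on $Fl_n$ there is $z\in\C$ such that
$$\big(n-\lambda_1+\lambda_n\big)\int_{U(n)}|a-z|^2e^{-v}\ \leq\ \int_{U(n)}|\bar\partial a|^2e^{-v}.$$
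\item[(ii)] The set of points of $Fl_n$ near which $e^{-v}$ is not integrable is connected or empty.
\end{itemize}}

\medskip

Let $D$ be an effective $\R$-divisor on $Fl_n$ whose class is $\sum_{r<n} d_r\omega_r$ in the basis of Pl\"ucker classes. Part (ii) says that the non-klt locus of $D$ is connected if $\sum d_r<n$. The Koll\'ar--Shokurov theorem \cite[Theorem 17.4]{Kol} and Nadel's vanishing theorem \cite{Na} give connectedness when all $d_r<2$. Our condition allows a single $d_r$ to be close to $n$, and the bound $n$ cannot be increased (Example \ref{ex-sharp}).

Several ideas in the proofs are not ours. The description of the $\bar\partial$-Laplacian by the Casimir element is due to Kostant \cite{Ko1}, and the duality argument is H\"ormander's. Twisting the estimate by an auxiliary function goes back to Donnelly and Fefferman \cite{DF} and to Ohsawa and Takegoshi \cite{OT}. We differentiate along contractions as in \cite{FJP}.

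We have not found either theorem in the literature. Neither was, to our knowledge, posed as a conjecture, so we do not claim to settle a named problem. Moreover, our argument is limited to type $A$. It uses that all fundamental weights are minuscule and that no simple root occurs twice in a root. We leave the general case open.

\medskip

\noindent{\bf Conjecture 1.} Theorem I holds for every connected complex reductive group, with $U(n)$ replaced by a maximal compact subgroup and the singular values replaced by the Cartan projection.

\section{Notation and conventions}

Let $n\geq2$, $G=GL_n(\C)$ and $K=U(n)$. By $B\subset G$ we denote the group of upper triangular matrices, and by $B^1$ its normal subgroup defined by $|b_{ii}|=1$ for all $i$. Set $T=K\cap B$, so that $Fl_n=G/B=K/T$. Integrals over compact groups are taken with respect to the Haar probability measure. Plurisubharmonic functions are assumed not to be identically $-\infty$. Hermitian forms are linear in the first argument.

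We identify $\R^n$, with its standard scalar product and basis $\epsilon_1,\ldots,\epsilon_n$, with the space of real diagonal matrices. The positive roots are $\alpha=\epsilon_i-\epsilon_j$, $i<j$. For such a root we put $E_\alpha=E_{ij}$ and $F_\alpha=E_{ji}$, where $E_{ij}$ are the matrix units. Set
$$\alpha_i=\epsilon_i-\epsilon_{i+1},\qquad \theta=\epsilon_1-\epsilon_n,\qquad \omega_r=\epsilon_1+\cdots+\epsilon_r .$$
Let $\rho$ be half the sum of the positive roots, and put $C(\tau)=\frac12|\tau+\rho|^2$. For $\tau,\nu\in\Z^n$ we write $\tau\leq\nu$ if $\nu-\tau=\sum k_i\alpha_i$ with all $k_i\in\Z_{\geq0}$. In this case $\supp(\nu-\tau)=\{i\mid k_i>0\}$.

For $I\subseteq\{1,\ldots,n-1\}$ let $\Delta_I$ be the set of positive roots that are sums of roots $\alpha_i$ with $i\in I$. Let $K_I\supseteq T$ be the corresponding group of block diagonal unitary matrices.

For $Z\in M_n(\C)$ and a smooth function $f$ on $G$ set
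$$\partial_Zf(g)=\frac{\partial}{\partial t}f(ge^{tZ})\Big|_{t=0},\qquad \bar\partial_Zf(g)=\frac{\partial}{\partial \bar t}f(ge^{tZ})\Big|_{t=0},\qquad t\in\C .$$
Then $[\partial_Z,\partial_W]=\partial_{[Z,W]}$ and $[\partial_Z,\bar\partial_W]=0$. A smooth real function $f$ is plurisubharmonic if and only if its Levi form $\Lv_f(Z,W)=\partial_Z\bar\partial_Wf$ is positive semidefinite.

The vector fields $R_Z=\partial_Z-\bar\partial_{Z^*}$ are tangent to $K$ and form its complexified right regular representation. Thus $[R_Z,R_W]=R_{[Z,W]}$, and the formal adjoint of $R_Z$ in $L^2(K)$ is $R_{Z^*}$. The same holds on $K_I$ for block diagonal $Z$. We abbreviate $R_\alpha=R_{E_\alpha}$.

A function $a$ on $K_I$ has {\it weight} $\tau\in\Z^n$ if $a(kt)=t_{11}^{\tau_1}\cdots t_{nn}^{\tau_n}a(k)$ for all $t\in T$. If $a$ is smooth of weight $\tau$ and $\alpha\in\Delta_I$, then $R_\alpha a$ has weight $\tau+\alpha$, and
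\begin{equation}\label{eq-sl2}
\int_{K_I}|R_\alpha a|^2=\int_{K_I}|R_{F_\alpha}a|^2-(\tau,\alpha)\int_{K_I}|a|^2 .
\end{equation}
Functions on $Fl_n$ are the functions of weight $0$ on $K$. The norm in Theorem II is $|\bar\partial a|^2=\sum_{\alpha>0}|R_\alpha a|^2$.

\section{Triangular plurisubharmonic functions}

We first recall two classical theorems.

\begin{theorem}[\cite{Pr}]\label{thm-prekopa}
If $f\geq0$ is log-concave on $\R^m\times\R$, then $x\mapsto\int f(x,s)\,ds$ is log-concave on $\R^m$.
\end{theorem}

\begin{theorem}[\cite{Ki}]\label{thm-kiselman}
Let $\mathcal O$ be a pseudoconvex domain, and let $f(g,\zeta)$ be plurisubharmonic on $\mathcal O\times\C^n$ and independent of $\operatorname{Im}\zeta$. Then $\inf_\zeta f(g,\zeta)$ is plurisubharmonic on $\mathcal O$ or identically $-\infty$.
\end{theorem}

If a smooth function $f$ on $G$ is right $B^1$-invariant, then
\begin{equation}\label{eq-inv}
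\partial_{E_\alpha}f=\bar\partial_{E_\alpha}f=0,\qquad \partial_hf(g)=\bar\partial_hf(g)=\frac{d}{ds}f(ge^{sh/2})\Big|_{s=0}\quad(h\in\R^n).
\end{equation}
The function $\partial_hf$ is again right $B^1$-invariant, since $B^1$ is normal in $B$. For the same reason, if $\phi$ is triangular, then so is $g\mapsto\phi(Agb)$ for all $A\in G$ and $b\in B$.

\begin{definition}
A plurisubharmonic function $v$ on $G$ has {\it type} $\lambda\in\R^n$ if $v(gb)=v(g)+\sum_i\lambda_i\log|b_{ii}|^2$ for all $g\in G$ and $b\in B$.
\end{definition}

If $v$ is smooth of type $\lambda$, then $\partial_hv=(\lambda,h)$.

\begin{example}\label{ex-types}
Let $g_1,\ldots,g_n$ be the columns of $g$.
\begin{itemize}
\item[(i)] For any norm on $\Lambda^r\C^n$ the function $\log\|g_1\wedge\cdots\wedge g_r\|^2$ has type $\omega_r$. For $r=n$ it is pluriharmonic. Taking linear combinations of these functions for the Euclidean norms, we obtain for every $\lambda_1\geq\cdots\geq\lambda_n$ a function of type $\lambda$ that vanishes on $K$.
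\item[(ii)] A nonzero section of a line bundle on $Fl_n$ is a holomorphic function $f$ on $G$ that transforms by a character of $B$. Hence an effective $\R$-divisor of class $\sum d_r\omega_r$ gives a function $v=\sum c_i\log|f_i|^2$ of type $\lambda=\sum d_r\omega_r$. Here $\lambda_1-\lambda_n=\sum d_r$, and the non-klt locus of the divisor is the set near which $e^{-v}$ is not integrable.
\end{itemize}
\end{example}

\begin{lemma}\label{lem-smooth}
Let $v$ have type $\lambda$.
\begin{itemize}
\item[(i)] There are smooth functions $v_j$ of type $\lambda$ such that $v_j(A\,\cdot)\to v(A\,\cdot)$ in $L^1(K)$ for every $A\in G$. If $v$ is bounded on $K$, then the $v_j$ are uniformly bounded on $K$.
\item[(ii)] One has $\lambda_1\geq\cdots\geq\lambda_n$.
\end{itemize}
\end{lemma}

\begin{proof}
The Gram--Schmidt process identifies $G$ with $K\times B^+$, where $B^+\subset B$ consists of the matrices with positive diagonal. Since $v$ is locally integrable on $G$, its restriction to $K$ is integrable. Let $p_j\geq0$ be a smooth approximate identity on $K$, and put $v_j(g)=\int_Kv(kg)p_j(k)\,dk$. This function is plurisubharmonic of type $\lambda$. It is smooth on $K$, hence on $G$, and $v_j\to v$ in $L^1(K)$. If $Ak=k'b$ with $k'\in K$ and $b\in B^+$, then $(v_j-v)(Ak)=(v_j-v)(k')$. The map $k\mapsto k'$ is a diffeomorphism of $K$, and (i) follows.

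For (ii) we may now assume that $v$ is smooth. By \eqref{eq-inv},
$$R_\alpha\partial_{F_\alpha}v=(\lambda,\alpha)-\Lv_v(F_\alpha,F_\alpha).$$
The left hand side has integral zero over $K$. Thus $(\lambda,\alpha)\geq0$.
\end{proof}

\begin{lemma}\label{lem-sup}
Let $\phi$ be triangular. There are countably many functions $v_1,v_2,\ldots$, each of some type, such that $\phi=\sup_iv_i$ outside a right $B$-invariant null set.
\end{lemma}

\begin{proof}
For $\lambda\in\R^n$ put
$$v_\lambda(g)=\inf_{h\in\R^n}\big(\phi(ge^{h/2})-(\lambda,h)\big).$$
By Theorem \ref{thm-kiselman} this function is either identically $-\infty$ or plurisubharmonic, and in the second case it has type $\lambda$. For fixed $g$ the function $h\mapsto\phi(ge^{h/2})$ is either finite and convex or identically $-\infty$. Hence $\phi(g)=\sup_\lambda v_\lambda(g)$.

The function $\lambda\mapsto v_\lambda(g)$ is concave, and plurisubharmonic functions are finite almost everywhere. So the set $\Lambda=\{\lambda\mid v_\lambda\not\equiv-\infty\}$ is convex. Choose a countable dense subset $\Lambda_0\subseteq\Lambda$. Outside a right $B$-invariant null set, $v_\lambda(g)$ is finite for all $\lambda\in\Lambda_0$. For such $g$ it is finite on the convex hull of $\Lambda_0$, and therefore finite and continuous on the relative interior of $\Lambda$. By concavity its supremum over $\Lambda$ equals its supremum over the relative interior. Thus it equals the supremum over $\Lambda_0$.
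\end{proof}

These lemmas will allow us to work with the following class of functions.

\begin{definition}\label{def-standard}
A function $\phi$ on $G$ is a {\it standard potential} if $e^{-\phi}=w(v_1,\ldots,v_m)$, where
\begin{itemize}
\item[(i)] each $v_i$ is smooth and has some type $\lambda^i$;
\item[(ii)] $w:\R^m\to(0,\infty)$ is smooth, log-concave and nonincreasing in each variable;
\item[(iii)] $w$ and each of its derivatives are bounded.
\end{itemize}
\end{definition}

Standard potentials are smooth triangular functions, and their class is stable under the substitutions $g\mapsto Agb$ with $A\in G$, $b\in B$. By Lemma \ref{lem-smooth}(ii),
\begin{equation}\label{eq-dominant}
\partial_\kappa\phi\geq0\quad\text{for every standard potential $\phi$ and every }\kappa\geq0.
\end{equation}

\section{Admissible pairs}

\subsection{Pairs of weights}

\begin{definition}
A pair $\tau\leq\nu$ in $\Z^n$ is {\it admissible} if for every $\tau'$ with $\tau\leq\tau'<\nu$ there is $i\in\supp(\nu-\tau')$ such that $(\tau',\alpha_i)<0$.
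\end{definition}

\begin{lemma}\label{lem-pairs}
\begin{itemize}
\item[(i)] If $\tau\leq\omega_r$, then $(\tau,\omega_r)$ is admissible.
\item[(ii)] If $\gamma$ is a positive root, then $(\gamma,\theta)$ is admissible.
\item[(iii)] If $(\tau,\nu)$ is admissible and $\gamma\in\Delta_{\supp(\nu-\tau)}$, then $(\tau+\gamma,\nu)$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu-\tau'=\sum k_i\alpha_i\neq0$. Take a maximal interval $\{p,\ldots,q\}$ in $\supp(\nu-\tau')$ and put $\alpha=\alpha_p+\cdots+\alpha_q$. Then $(\nu-\tau',\alpha)=k_p+k_q\geq2$. If $(\nu,\alpha)\leq1$, it follows that $(\tau',\alpha)<0$. Hence $(\tau',\alpha_i)<0$ for some $p\leq i\leq q$.

For $\nu=\omega_r$ one always has $(\nu,\alpha)\leq1$, which proves (i). For $\nu=\theta$ this holds unless $\alpha=\theta$. In that case all $k_i\geq 1$, so $\tau'\leq0$, which is impossible for $\tau'\geq\gamma$. This proves (ii). In (iii) each simple root occurs in $\gamma$ at most once. Thus $\tau\leq\tau+\gamma\leq\nu$, and the statement follows from the definition.
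\end{proof}

Let $\tau\leq\nu$, let $\phi$ be a smooth triangular function, and let $a$ be a smooth function of weight $\tau$ on $K_I$. Set
$$Q^I_\phi(\tau,\nu;a)=\int_{K_I}\Big(\sum_{\alpha\in\Delta_I}|R_\alpha a|^2+\big(\partial_{\nu-\tau}\phi-C(\nu)+C(\tau)\big)|a|^2\Big)e^{-\phi}.$$
We omit $I$ when $K_I=K$. Our goal is to show that this form is nonnegative for admissible pairs.

\subsection{Bochner formula}

Fix $I$ and a smooth triangular function $\psi$. In this subsection norms and scalar products are those of $L^2(K_I,e^{-\psi})$. Put $D_Z=R_Z-(\partial_Z\psi)$, where the second term is a multiplication operator. By \eqref{eq-inv} we have $D_{E_\alpha}=R_\alpha$, and the formal adjoint of $R_\alpha$ is $D_{F_\alpha}$. Define
$$\Box=\sum_{\alpha\in\Delta_I}D_{F_\alpha}R_\alpha .$$
Functions of weight $\tau$ are sections of a line bundle on the compact manifold $K_I/T$. On these sections $\Box$ is elliptic and formally self-adjoint, and $\langle\Box s,s\rangle=\sum_\alpha\|R_\alpha s\|^2$.

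\begin{lemma}\label{lem-comm}
Let $s$ be smooth of weight $\tau$ and let $\gamma\in\Delta_I$. Then
$$[R_\gamma,\Box]s=\big(C(\tau+\gamma)-C(\tau)-\partial_\gamma\psi\big)R_\gamma s+\sum_{\alpha\in\Delta_I}\Lv_\psi(F_\alpha,F_\gamma)R_\alpha s .$$
\end{lemma}

\begin{proof}
By \eqref{eq-inv} we have $R_\gamma(\partial_Z\psi)=\partial_{[E_\gamma,Z]}\psi-\Lv_\psi(Z,F_\gamma)$. Hence
$$[R_\gamma,D_Z]=D_{[E_\gamma,Z]}+\Lv_\psi(Z,F_\gamma).$$
It remains to compute the operator
$$\Sigma=\sum_{\alpha\in\Delta_I}D_{[E_\gamma,F_\alpha]}D_{E_\alpha}+\sum_{\alpha\in\Delta_I}D_{F_\alpha}D_{[E_\gamma,E_\alpha]}.$$
Write $\gamma=\epsilon_i-\epsilon_j$ and $D_{kl}=D_{E_{kl}}$. Below $k$ runs over the block of $K_I$ that contains $i$ and $j$. The two sums are equal to
$$\sum_{k<j}D_{ik}D_{kj}-\sum_{k>i}D_{kj}D_{ik}\qquad\text{and}\qquad\sum_{k>j}D_{kj}D_{ik}-\sum_{k<i}D_{ik}D_{kj}.$$
Therefore
$$\Sigma=(D_{ii}-D_{jj})D_{ij}+\sum_{i<k<j}[D_{ik},D_{kj}]=(D_{ii}-D_{jj}+j-i-1)R_\gamma .$$
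The function $R_\gamma s$ has weight $\tau+\gamma$, so $D_{ii}-D_{jj}$ multiplies it by $(\tau,\gamma)+2-\partial_\gamma\psi$. Finally, $(\tau,\gamma)+j-i+1=C(\tau+\gamma)-C(\tau)$.
\end{proof}

\begin{proposition}\label{prop-bochner}
Let $\tau<\nu$ and $I=\supp(\nu-\tau)$, and let $s$ be smooth of weight $\tau$ on $K_I$. Put
$$\beta_\gamma=R_\gamma s,\qquad\beta=\sum_{\gamma\in\Delta_I}\beta_\gamma F_\gamma,\qquad \mu=C(\nu)-C(\tau)-\partial_{\nu-\tau}\psi .$$
Then
$$\|\Box s\|^2=\sum_{\gamma\in\Delta_I}Q^I_\psi(\tau+\gamma,\nu;\beta_\gamma)+\int_{K_I}\Big(\mu\sum_{\gamma\in\Delta_I}|\beta_\gamma|^2+\Lv_\psi(\beta,\beta)\Big)e^{-\psi}.$$
\end{proposition}

\begin{proof}
We have
$$\|\Box s\|^2=\sum_\gamma\langle R_\gamma\Box s,\beta_\gamma\rangle=\sum_{\alpha,\gamma}\|R_\alpha\beta_\gamma\|^2+\sum_\gamma\langle[R_\gamma,\Box]s,\beta_\gamma\rangle .$$
Now apply Lemma \ref{lem-comm} and the identity
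\[
C(\tau+\gamma)-C(\tau)-\partial_\gamma\psi=\big(\partial_{\nu-\tau-\gamma}\psi-C(\nu)+C(\tau+\gamma)\big)+\mu.\qedhere
\]
\end{proof}

\subsection{Positivity for admissible pairs}

\begin{theorem}\label{thm-positive}
Let $(\tau,\nu)$ be admissible and let $I\supseteq\supp(\nu-\tau)$. Then $Q^I_\phi(\tau,\nu;a)\geq0$ for every standard potential $\phi$ and every smooth function $a$ of weight $\tau$ on $K_I$.
\end{theorem}

\begin{proof}
Put $\kappa=\nu-\tau=\sum k_i\alpha_i$ and $c=C(\nu)-C(\tau)$. We use induction on $\sum k_i$, for all $I$ and $\phi$ at once. If $c\leq0$, the statement follows from \eqref{eq-dominant}. This includes the case $\kappa=0$. Assume from now on that $c>0$.

It is sufficient to treat $I=J$, where $J=\supp\kappa$. Indeed, for larger $I$ we apply the inequality on $K_J$ to $\phi(k\,\cdot)$ and $a(k\,\cdot)$ and integrate over $k\in K_I$. The remaining terms $|R_\alpha a|^2$, $\alpha\in\Delta_I\setminus\Delta_J$, are nonnegative. So let $I=\supp\kappa$.

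\smallskip
(a) {\it Change of potential.} Write $e^{-\phi}=w(v_1,\ldots,v_m)$ as in Definition \ref{def-standard}. Let $l\in\R^m$ have entries $l_i=(\lambda^i,\kappa)$, and set
$$W(x)=\int_0^\infty e^{-ct}w(x-tl)\,dt,\qquad e^{-\psi}=W(v_1,\ldots,v_m).$$
The function $W$ is positive and nonincreasing in each variable, and it is bounded together with each of its derivatives. It is log-concave by Theorem \ref{thm-prekopa}. Thus $\psi$ is a standard potential.

From $cW+l\cdot\nabla W=w$ we get $(c+\partial_\kappa)e^{-\psi}=e^{-\phi}$. With $\mu=c-\partial_\kappa\psi$ this is the first of the identities
\begin{equation}\label{eq-change}
\mu e^{-\psi}=e^{-\phi},\qquad\big(\mu^2-\Lv_\psi(\kappa,\kappa)\big)e^{-\psi}=(c-\partial_\kappa\phi)e^{-\phi}.
\end{equation}
The second is obtained by applying $c+\partial_\kappa$ to the first and using \eqref{eq-inv}. In particular $\mu>0$. The function $\mu$ is right $B^1$-invariant, so
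\begin{equation}\label{eq-dmu}
R_\gamma\mu=-\bar\partial_{F_\gamma}\mu=\Lv_\psi(\kappa,F_\gamma).
\end{equation}

\smallskip
(b) {\it An auxiliary equation.} Let $\Box$ and the norms be those defined by $\psi$ and $I$. By admissibility $(\tau,\alpha_i)<0$ for some $i\in I$. By \eqref{eq-sl2} the operator $R_{\alpha_i}$ is injective on smooth functions of weight $\tau$, and hence so is $\Box$. Since $\Box$ is elliptic and self-adjoint, there is a smooth function $s$ of weight $\tau$ with $\Box s=\mu a$.

By Lemma \ref{lem-pairs}(iii) and the induction hypothesis, $Q^I_\psi(\tau+\gamma,\nu;\beta_\gamma)\geq0$ for all $\gamma\in\Delta_I$. Proposition \ref{prop-bochner} gives
\begin{equation}\label{eq-apriori}
\int_{K_I}\Big(\mu\sum_\gamma|\beta_\gamma|^2+\Lv_\psi(\beta,\beta)\Big)e^{-\psi}\leq\|\mu a\|^2 .
\end{equation}

\smallskip
(c) {\it Duality.} By \eqref{eq-dmu},
$$\|\mu a\|^2=\sum_\gamma\langle R_\gamma(\mu a),\beta_\gamma\rangle=\int_{K_I}\Big(\mu\sum_\gamma(R_\gamma a)\overline{\beta_\gamma}+\Lv_\psi(a\kappa,\beta)\Big)e^{-\psi}.$$
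Since $\mu>0$ and $\Lv_\psi$ is positive semidefinite, the Cauchy--Schwarz inequality applies to the right hand side. Together with \eqref{eq-apriori} it yields
$$\int_{K_I}\mu^2|a|^2e^{-\psi}\leq\int_{K_I}\Big(\mu\sum_\gamma|R_\gamma a|^2+\Lv_\psi(\kappa,\kappa)|a|^2\Big)e^{-\psi}.$$
By \eqref{eq-change} this is the inequality $Q^I_\phi(\tau,\nu;a)\geq0$.
\end{proof}

\section{Poincar\'e inequality on the flag variety}

\subsection{Proof of Theorem II}

Put $\mu=n-\lambda_1+\lambda_n>0$. Suppose first that $v$ is smooth. Choose a smooth convex nondecreasing function $\chi$ on $\R$ that is constant near $-\infty$ and satisfies $\chi(x)=x$ for $x\geq\min_Kv-1$. Then $\psi=\chi(v)$ is a standard potential, and it coincides with $v$ near $K$.

We apply Proposition \ref{prop-bochner} with $\tau=0$ and $\nu=\theta$. Here $K_I=K$, and $C(\theta)-C(0)-\partial_\theta\psi=\mu$ on $K$. By Lemma \ref{lem-pairs}(ii) and Theorem \ref{thm-positive} all the terms $Q_\psi(\gamma,\theta;\beta_\gamma)$ are nonnegative. Thus
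$$\|\Box s\|^2\geq\mu\langle\Box s,s\rangle$$
for every smooth function $s$ on $Fl_n$. So every nonzero eigenvalue of $\Box$ is at least $\mu$. By \eqref{eq-sl2} the kernel of $\Box$ consists of the constants. This proves (i) for smooth $v$, with $z$ the mean of $a$ with respect to $e^{-v}$. By Lemma \ref{lem-smooth}(i) the same holds whenever $v$ is bounded on $K$.

For general $v$ take a function $v_0$ of type $\lambda$ that vanishes on $K$. It exists by Lemma \ref{lem-smooth}(ii) and Example \ref{ex-types}(i). The functions $u_j=\max(v,v_0-j)$ have type $\lambda$, are bounded on $K$ and decrease to $v$. Hence there are numbers $z_j$ with $|z_j|\leq\max|a|$ and
$$\mu\int_K|a-z_j|^2e^{-u_j}\leq\int_K|\bar\partial a|^2e^{-u_j}\leq\int_K|\bar\partial a|^2e^{-v}.$$
Passing to a convergent subsequence of $(z_j)$ and using Fatou's lemma we obtain (i).

The set in (ii) is closed. Suppose that it is a disjoint union of nonempty closed sets $Z_0$ and $Z_1$. Choose a smooth function $a$ equal to $0$ near $Z_0$ and to $1$ near $Z_1$. Then the right hand side of (i) is finite. The left hand side can be finite only if $z=0$ and $z=1$, which is a contradiction. \qed

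\subsection{The borderline case}

\begin{example}\label{ex-sharp}
The function
$$v(g)=\log|g_{11}|^2+(n-1)\log\big(|g_{21}|^2+\cdots+|g_{n1}|^2\big)$$
has type $(n,0,\ldots,0)$. The function $e^{-v}$ fails to be integrable exactly near the flags whose line is contained in $e_1^\perp$ or equals $\C e_1$. This set is disconnected, so Theorem II(ii) fails for $\lambda_1-\lambda_n=n$.
\end{example}

\section{The contraction principle}

\subsection{One-parameter families}

\begin{proposition}\label{prop-flow}
Let $\phi$ be a standard potential and $P$ an orthogonal projection of rank $r$. Put $\phi_t(g)=\phi(e^{tP/2}g\,e^{-t\omega_r/2})$. Then $\int_Ke^{-\phi_t}$ is a nondecreasing function of $t$.
\end{proposition}

\begin{proof}
Each $\phi_t$ is a standard potential and $(\phi_t)_{t'}=\phi_{t+t'}$. So it is sufficient to consider the derivative at $t=0$.

For $k\in K$ put $Y=Y(k)=k^{-1}Pk$. The derivative of $\phi_t(k)$ at $t=0$ is $\operatorname{Re}\partial_Y\phi-\partial_{\omega_r}\phi$. By \eqref{eq-inv},
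$$\partial_Y\phi=\sum_iY_{ii}\,\partial_{\epsilon_i}\phi+\sum_{i<j}Y_{ji}\,R_{E_{ji}}\phi .$$
Since $R_ZY=[Y,Z]$, we have $R_{E_{ji}}Y_{ji}=Y_{jj}-Y_{ii}$. Integration by parts gives
\begin{equation}\label{eq-derivative}
\frac{d}{dt}\int_Ke^{-\phi_t}\Big|_{t=0}=\int_K\Big(\partial_{\omega_r}\phi-\sum_iY_{ii}\,\partial_{\epsilon_i}\phi+\sum_{i<j}(Y_{ii}-Y_{jj})\Big)e^{-\phi}.
\end{equation}

Let $\sigma$ run over the vectors in $\{0,1\}^n$ with exactly $r$ entries equal to $1$. Each of them satisfies $\sigma\leq\omega_r$. Let $e_\sigma$ be the corresponding orthonormal basis of $\Lambda^r\C^n$, and let $\xi$ be a unit vector in $\Lambda^r(\operatorname{Im}P)$. The function $x_\sigma(k)=\langle ke_\sigma,\xi\rangle$ has weight $\sigma$. The numbers $\overline{x_\sigma(k)}$ are the Pl\"ucker coordinates of the image of $Y$, so
$$\sum_\sigma|x_\sigma|^2=1,\qquad\sum_\sigma\sigma_i|x_\sigma|^2=Y_{ii}.$$

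Let $\alpha=\epsilon_i-\epsilon_j$ be a positive root. Then $R_\alpha x_\sigma=\pm x_{\sigma+\alpha}$ if $\sigma_i<\sigma_j$, and $R_\alpha x_\sigma=0$ otherwise. Hence
$$\sum_\sigma\sum_{\alpha>0}|R_\alpha x_\sigma|^2=\sum_\sigma\#\{i<j\mid\sigma_i>\sigma_j\}\,|x_\sigma|^2 .$$
On the other hand,
$$C(\omega_r)-C(\sigma)=(\rho,\omega_r-\sigma)=\#\{i<j\mid\sigma_i<\sigma_j\}.$$
The difference of these two counts is $\sum_{i<j}(\sigma_i-\sigma_j)$. It follows that the right hand side of \eqref{eq-derivative} equals
$$\sum_\sigma Q_\phi(\sigma,\omega_r;x_\sigma).$$
Every term is nonnegative by Lemma \ref{lem-pairs}(i) and Theorem \ref{thm-positive}.
\end{proof}

\subsection{Proof of Theorem I}

Put $S=\diag(s_1,\ldots,s_n)$. Write $A=HV$ with $H$ positive definite and $V$ unitary. Since $VU$ is Haar distributed, we may assume that $A=H$. There are commuting orthogonal projections $P_r$ of rank $r$ such that
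$$A=s_n\prod_{r=1}^{n-1}e^{t_rP_r/2},\qquad S=s_n\prod_{r=1}^{n-1}e^{t_r\omega_r/2},\qquad t_r=2\log\frac{s_r}{s_{r+1}}\geq0 .$$
Applying Proposition \ref{prop-flow} for $r=1,\ldots,n-1$ in turn, we obtain
\begin{equation}\label{eq-w}
\int_Kw\big(v_1(AkS^{-1}),\ldots,v_m(AkS^{-1})\big)\,dk\ \geq\ \int_Kw\big(v_1(k),\ldots,v_m(k)\big)\,dk
\end{equation}
for all $w$ and $v_i$ as in Definition \ref{def-standard}. The function $w$ is Lipschitz. So by Lemma \ref{lem-smooth}(i) the inequality \eqref{eq-w} remains true when the $v_i$ are not smooth.

Let $\chi$ be a smooth convex function on $\R$ that vanishes on $(-\infty,0]$, is positive on $(0,\infty)$ and is affine on $[1,\infty)$. Fix $t\in\R$, take $w(x)=\exp\big(-\sum_i\chi(j(x_i-t))\big)$ in \eqref{eq-w}, and let $j\to\infty$. We get
$$\PP\big(v_i(AUS^{-1})\leq t\text{ for all }i\leq m\big)\ \geq\ \PP\big(v_i(U)\leq t\text{ for all }i\leq m\big).$$

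Now apply Lemma \ref{lem-sup} to the triangular function $g\mapsto\phi(gS)$, and let $m\to\infty$. The exceptional set is the preimage of a null set in $Fl_n$, so both $U$ and $AUS^{-1}$ avoid it almost surely. We conclude that
$$\PP(\phi(AU)\leq t)\geq\PP(\phi(US)\leq t).$$
This is the upper bound in Theorem I.

For the lower bound put $S'=\diag(s_n,\ldots,s_1)$. The singular values of $A^{-1}$ in decreasing order form the matrix $(S')^{-1}$. The upper bound for $A^{-1}$ and the function $g\mapsto\phi(AgS')$ reads $\phi(US')\preceq\phi(AU)$.

Finally, let $\phi$ be plurisubharmonic on $M_n(\C)$ and let $s_1\leq1$. The function $\zeta\mapsto\phi(U\diag(\zeta))$ is equal to $\phi(U)$ on the unit torus. By the maximum principle $\phi(US)\leq\phi(U)$, and hence $\phi(AU)\preceq\phi(U)$. \qed

\subsection{Examples and applications}

\begin{example}
The upper bound in Theorem I is attained for every $A$. Write $A=V_1SV_2$ with $V_1,V_2\in K$. Let $\phi(g)$ be a convex nondecreasing function of the logarithms of the moduli of the leading principal minors of $V_1^{-1}g$. The matrices $SU$ and $US$ have the same leading principal minors. Thus $\phi(AU)$ and $\phi(US)$ have the same law.
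\end{example}

\begin{example}\label{ex-convex}
Invariance under $B^1$ cannot be replaced by convexity and invariance under $T$. Let $n=2$ and $\phi(g)=\max(|g_{12}|,|g_{21}|)$. Then $\PP(\phi(U)\leq t)=t^2$ for $0<t<1$. Let $A$ be an invertible contraction such that $AA^*$ is not diagonal. Then $AU$ is never diagonal, and by compactness $\PP(\phi(AU)\leq t)=0$ for small $t>0$.
\end{example}

\begin{corollary}\label{cor-elliptic}
Let $X$ be a random element of $G$ such that $VX$ has the same law as $X$ for every $V\in K$. Let $\phi$ be plurisubharmonic on $M_n(\C)$ and right $B^1$-invariant. If $A_1,A_2\in G$ and $A_1A_1^*\leq A_2A_2^*$, then $\phi(A_1X)\preceq\phi(A_2X)$.
\end{corollary}

\begin{proof}
By the Gram--Schmidt decomposition $X$ has the law of $Ub$, where $b$ is a random element of $B$ independent of $U$. The matrix $A=A_2^{-1}A_1$ is a contraction. Condition on $b$ and apply Theorem I to $g\mapsto\phi(A_2gb)$.
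\end{proof}

\begin{corollary}\label{cor-sections}
Let $\Omega$ be the open unit ball of a complex norm on $\C^n$. Let $\mathcal F_1\subset\cdots\subset\mathcal F_n$ be a uniformly distributed complete flag, and let $A\in G$ have singular values $s_1\geq\cdots\geq s_n$. Then for all $t_1,\ldots,t_n>0$
\begin{multline*}
\PP\big(\vol_{2r}(A\Omega\cap\mathcal F_r)\geq t_r\text{ for all }r\big)\\
\leq\PP\big((s_1\cdots s_r)^2\vol_{2r}(\Omega\cap\mathcal F_r)\geq t_r\text{ for all }r\big).
\end{multline*}
\end{corollary}

\begin{proof}
The domain $\{(g,\zeta)\in G\times\C^r\mid\sum_{i\leq r}\zeta_ig_i\in\Omega\}$ is pseudoconvex, and its fibres over $G$ are balanced. For such a domain the negative logarithm of the volume of the fibre is plurisubharmonic \cite{Be}. Denote this function by $v_r(g)$. It has type $\omega_r$. If $\mathcal F_r$ is spanned by the first $r$ columns of $U$, then
$$e^{-v_r(A^{-1}U)}=\vol_{2r}(A\Omega\cap\mathcal F_r),\qquad e^{-v_r(US^{-1})}=(s_1\cdots s_r)^2\vol_{2r}(\Omega\cap\mathcal F_r).$$
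The statement follows from the lower bound in Theorem I for the matrix $A^{-1}$ and the function $\phi=\max_r(v_r+\log t_r)$.
\end{proof}

\end{document}
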